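\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zu}{\mathcal{Z}_{\nabla u}}
\newcommand{\Zf}{\mathcal{Z}_{f(u)}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[A short proof of monotonicity in half-spaces]{A short proof of monotonicity in half-spaces for singular $p$-Laplace equations with a changing-sign nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esposito, Farina, Montoro and Sciunzi on the monotonicity of positive solutions to $-\Delta_p u=f(u)$ in a half-space, with zero Dirichlet data and a changing-sign nonlinearity. The main observation is that the gradient of a solution, restricted to one component of the set where it does not vanish, is again a gradient. This replaces the strong comparison principle across the critical set. The proof gives monotonicity for every $1<p<2$ and every locally Lipschitz $f$ with $f(0)\geq0$. For $3/2<p<2$ it also shows that the normal derivative is positive wherever $f(u)\neq0$.
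\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This note concerns the monotonicity of weak solutions to the problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta_p u=f(u) & \text{in } \R^N_+,\\
u>0 & \text{in } \R^N_+,\\
u=0 & \text{on } \partial\R^N_+,
\end{cases}
\end{equation}
where $N\geq2$, $1<p<2$ and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. We write $x=(x',y)\in\R^{N-1}\times\R$, so that $\R^N_+=\{y>0\}$.

For $p=2$ the problem was treated by Berestycki, Caffarelli and Nirenberg \cite{BCN} with the moving plane method of Alexandrov and Serrin. For $p\neq2$ the method meets an obstacle at the critical points of $u$: the solution might coincide with its reflection in a region bounded by such points. When $f$ is positive, monotonicity was proved in \cite{FMS,FMSR} for $p<2$, and in \cite{FMS2} for $p>2$ under further conditions on $f$.

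Esposito, Farina, Montoro and Sciunzi \cite{EFMS} allowed $f$ to change sign. They assumed that $(2N+2)/(N+2)<p<2$ and that $f$ is a $C^1$ function with $f(0)\geq0$ and a discrete set of zeros. Their proof uses the strong comparison principle and the linearized strong maximum principle of Damascelli and Sciunzi \cite{DS2}, both obtained by a weighted Moser iteration, and the weak comparison principle of \cite{FMSR}. To these it adds a geometric argument that crosses, one at a time, the level sets on which $f(u)=0$. Recently Le \cite{Le} extended the principles of \cite{DS2}, and hence the theorem of \cite{EFMS}, to $3/2<p<2$. For the half-plane see also \cite{NLV}.

Our proof needs none of these results. We assume only that
\begin{equation*}
(h_f)\qquad f \text{ is locally Lipschitz continuous on } [0,+\infty)\quad\text{and}\quad f(0)\geq0.
\end{equation*}
With the notation
\[
\Sigma_\lambda:=\R^{N-1}\times(0,\lambda),\qquad
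\Zu:=\{x\in\R^N_+ : \nabla u(x)=0\},
\]
\[
\Zf:=\{x\in\R^N_+ : f(u(x))=0\},
\]
the result reads as follows.

\begin{thm}\label{main}
Let $N\geq2$, $1<p<2$, and let $f$ satisfy $(h_f)$. Let $u\in C^1(\R^N_+)\cap C(\overline{\R^N_+})$ be a weak solution of \eqref{problem} with $\nabla u\in L^\infty(\Sigma_\lambda)$ for every $\lambda>0$. Then
\begin{equation}\label{mon}
\partial_yu\geq0\quad\text{in }\R^N_+,\qquad \partial_yu>0\quad\text{in }\R^N_+\setminus\Zu .
\end{equation}
If moreover $p>3/2$, then
\begin{equation}\label{strict}
\partial_yu>0\quad\text{in }\R^N_+\setminus\Zf .
\end{equation}
\end{thm}

Since $(2N+2)/(N+2)\geq3/2$, this contains \cite[Theorem 1.1]{EFMS}, as well as its extension in \cite{Le}. To our knowledge, \eqref{mon} is new for changing-sign $f$ when $p\leq3/2$. We do not know whether \eqref{strict} holds in that range.

The new step is Proposition \ref{split}. If $u$ is monotone in a strip and $U$ is a component of $\{\nabla u\neq0\}$ in that strip, then $\chi_U\nabla u$ is curl free. This splits $u$ into two monotone pieces, and the ordinary strong maximum principle, applied to one of them, forces $U$ to reach $\partial\R^N_+$. A solution cannot coincide with its reflection on such a set.

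The other steps are short versions of known arguments. The use of maximum principles to exclude regions of local symmetry goes back to Damascelli and Pacella \cite{DP}, who worked in bounded domains and moved planes in several directions. Proposition \ref{weak} is a variant of the comparison principles of \cite{Dam,FMS,FMSR}, and we combine it with horizontal translations as in \cite{FMSR,EFMS}. Lemma \ref{positive}, which is needed only for \eqref{strict}, joins the Hessian estimate of \cite{DS1} to Stampacchia's truncation method \cite{St}. The idea of reaching $p>3/2$ through a Sobolev inequality for the measure $|\nabla u|^{p-2}dx$ is due to Le \cite{Le}. He derives that inequality from a Morrey estimate and Adams' trace theorem; here H\"older's inequality suffices.

\section{Preliminary results and proof of Theorem \ref{main}}

Throughout, $1<p<2$, $p'=p/(p-1)$, and $(h_f)$ holds. We put $\ba(\xi):=|\xi|^{p-2}\xi$, with $\ba(0)=0$. The letter $L$ denotes a Lipschitz constant of $f$ on the bounded range of values under consideration. Since we shall take limits of translates of $u$, it is convenient to work in the following class.

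\begin{defn}
We denote by $\mathcal S$ the set of nonnegative $u\in C^1(\R^N_+)\cap C(\overline{\R^N_+})$ that vanish on $\partial\R^N_+$, have bounded gradient in every strip $\Sigma_\lambda$, and satisfy
\[
\int \ba(\nabla u)\cdot\nabla\varphi\,dx=\int f(u)\varphi\,dx\qquad\text{for all }\varphi\in C^\infty_c(\R^N_+).
\]
\end{defn}

Every $u\in\mathcal S$ is bounded in every strip. Apart from textbook facts on Sobolev spaces and linear equations, we quote only two results.

\begin{thm}[Interior regularity]\label{reg}
Let $u\in C^1(\Omega)$ be a weak solution of $-\Delta_pu=g$ in an open set $\Omega$, with $u$ and $g$ bounded. Then:
\begin{itemize}
\item[(a)] \textup{\cite{DB,T}} for some $\alpha\in(0,1)$ and every $\Omega'\Subset\Omega$, the norm $\|u\|_{C^{1,\alpha}(\Omega')}$ is bounded in terms of $N,p,\Omega',\Omega,\|u\|_\infty$ and $\|g\|_\infty$;
\item[(b)] \textup{\cite{CM,ACF}} $\ba(\nabla u)\in W^{1,2}_{loc}(\Omega;\R^N)$.
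\end{itemize}
\end{thm}

\begin{thm}[Strong maximum principle \cite{V}]\label{smp}
Let $\Omega$ be open and connected, and let $0\leq h\in C^1(\Omega)$ satisfy $\Delta_ph\in L^\infty_{loc}(\Omega)$ and $\Delta_ph\leq Kh$ a.e., for a constant $K\geq0$. Then either $h\equiv0$ or $h>0$ in $\Omega$.
\end{thm}

Let us record some standard consequences for $u\in\mathcal S$. As $f(0)\geq0$, we have $\Delta_pu\leq Lu$ in each strip, so either $u\equiv0$ or $u>0$ in $\R^N_+$. The inverse map $\ba^{-1}(\zeta)=|\zeta|^{p'-2}\zeta$ is of class $C^1$, so Theorem \ref{reg}(b) gives $u\in W^{2,2}_{loc}$. Outside $\Zu$ the equation reads
\begin{equation}\label{nondiv}
-\operatorname{tr}\big(D\ba(\nabla u)D^2u\big)=f(u),
\end{equation}
where the symmetric matrix $D\ba(\xi)$ has its eigenvalues between $(p-1)|\xi|^{p-2}$ and $|\xi|^{p-2}$. By Schauder theory $u$ is $C^2$ there. Subtracting two copies of \eqref{nondiv}, we obtain:
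\begin{itemize}
\item[(H)] \emph{If two solutions have the same nonzero gradient at a point, then near that point their difference is a $C^2$ solution of a homogeneous linear uniformly elliptic equation with bounded coefficients. In particular, Hopf's strong maximum principle and boundary point lemma \cite[Section 3.2]{GT} apply to it.}
\end{itemize}

We shall also use the elementary inequalities
\begin{equation}\label{vector}
|\xi-\zeta|^2\leq C(|\xi|+|\zeta|)^{2-p}\,Q,\qquad |\ba(\xi)-\ba(\zeta)|^{p'}\leq C\,Q,
\end{equation}
where $Q=(\ba(\xi)-\ba(\zeta))\cdot(\xi-\zeta)$ and $C=C(p)$; see \cite[Lemma 2.1]{Dam}. The second is the usual monotonicity inequality for the exponent $p'>2$, applied to $\ba^{-1}$.

We begin with two lemmas. The first is a well-known property of Sobolev functions.

\begin{lem}\label{cut}
Let $U\subset\Omega$ be open sets, and let $g\in C(\Omega)\cap W^{1,2}_{loc}(\Omega)$ vanish on $\partial U\cap\Omega$. Then $\chi_Ug\in C(\Omega)\cap W^{1,2}_{loc}(\Omega)$ and $\nabla(\chi_Ug)=\chi_U\nabla g$.
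\end{lem}

\begin{proof}
Continuity is clear. For $s>0$ the function $g_s=(g-s)^+-(-g-s)^+$ vanishes near $\partial U\cap\Omega$, so the statement holds for $g_s$. Since $\nabla g=0$ a.e.\ on $\{g=0\}$, we have $g_s\to g$ in $W^{1,2}_{loc}(\Omega)$ as $s\to0$, and the statement passes to the limit.
\end{proof}

The second lemma deduces \eqref{strict} from \eqref{mon}.

\begin{lem}\label{positive}
If $p>3/2$ and $u\in\mathcal S$ satisfies \eqref{mon}, then $u$ satisfies \eqref{strict}.
\end{lem}

\begin{proof}
Let $x_0\in\R^N_+\setminus\Zf$, and choose a ball $B\Subset\R^N_+\setminus\Zf$ centred at $x_0$. The derivatives of the Sobolev field $\ba(\nabla u)$ vanish a.e.\ on its zero set $\Zu$, while its divergence $-f(u)$ does not vanish in $B$. Hence $|B\cap\Zu|=0$, and $v:=\partial_yu>0$ a.e.\ in $B$.

Put $\rho=|\nabla u|^{p-2}$, $d\mu=\rho\,dx$ and $A=D\ba(\nabla u)$. Note that $\rho$ is bounded below in $B$ by a positive constant. Since $A\nabla\partial_iu=\partial_i\,\ba(\nabla u)\in L^2(B)$, we may differentiate the equation to get
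\begin{equation}\label{lin}
\int_BA\nabla\partial_iu\cdot\nabla\varphi\,dx=\int_B\partial_i(f(u))\,\varphi\,dx\qquad\text{for all }\varphi\in W^{1,2}_0(B).
\end{equation}
Here $|\partial_i(f(u))|\leq L|\partial_iu|$.

\emph{Step 1: there is $q>2$ such that}
\begin{equation}\label{sob}
\|\xi\|_{L^q(\mu)}\leq C\|\nabla\xi\|_{L^2(B)}\qquad\text{for all }\xi\in W^{1,2}_0(B).
\end{equation}
By density and Fatou's lemma we may take $\xi\in C_c^\infty(B)$. As $p>3/2$, we can fix $\beta\in(4-2p,1)$. For $s>0$ let $\omega=(|\partial_iu|+s)^{-\beta}$, and use $\varphi=\xi^2\omega\,\partial_iu$ in \eqref{lin}. The gradient of $\omega\,\partial_iu$ is $\nabla\partial_iu$ times a factor that is at least $(1-\beta)\omega$. So Young's inequality gives, with $C$ independent of $s$,
\[
\int_B\xi^2\omega\rho\,|\nabla\partial_iu|^2\,dx\leq C\int_B\omega\,|\partial_iu|^2\big(\rho|\nabla\xi|^2+\xi^2\big)\,dx\leq C\int_B|\nabla\xi|^2\,dx .
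\]
In the last step we used $\omega|\partial_iu|^2\leq|\nabla u|^{2-\beta}$, the fact that $p>\beta$, and Poincar\'e's inequality. We now let $s\to0$, use $|\partial_iu|\leq|\nabla u|$, and sum over $i$. By \eqref{nondiv}, $\rho|D^2u|$ is bounded below a.e.\ in $B$ by a positive constant. Therefore
\[
\int_B\rho^t\xi^2\,dx=\int_B\frac{|\nabla u|^{-\beta}}{\rho}\,\xi^2\,dx\leq C\int_B|\nabla\xi|^2\,dx,\qquad t:=\frac{\beta+p-2}{2-p}>1 .
\]
Let $r=2N/(N-1)$ and $q=2/t+r(1-1/t)>2$. The inequalities of H\"older and Sobolev yield
\[
\int_B\rho|\xi|^q\,dx\leq\Big(\int_B\rho^t\xi^2\,dx\Big)^{1/t}\Big(\int_B|\xi|^r\,dx\Big)^{1-1/t}\leq C\|\nabla\xi\|_{L^2(B)}^q,
\]
which is \eqref{sob}. In particular, $\mu$ is finite on compact subsets of $B$.

\emph{Step 2: $v(x_0)>0$.} Fix $\phi\in C_c^\infty(B)$ with $0\leq\phi\leq1=\phi(x_0)$. For $\eps>0$ and $0\leq\tau<1$ set
\[
\xi_\tau=\Big(\phi-\frac v\eps-\tau\Big)^+,\qquad E_\tau=\{\xi_\tau>0\},\qquad m(\tau)=\int_B\xi_\tau\,d\mu=\int_\tau^1\mu(E_\sigma)\,d\sigma .
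\]
The constants below do not depend on $\eps$ or $\tau$. On $E_\tau\subset\operatorname{supp}\phi$ we have $0\leq v<\eps$, $\xi_\tau\leq1$ and $\nabla\phi=\nabla\xi_\tau+\nabla v/\eps$. Hence
\[
A\nabla\xi_\tau\cdot\nabla\xi_\tau\leq A\nabla\phi\cdot\nabla\phi-\frac2\eps\,A\nabla v\cdot\nabla\xi_\tau\qquad\text{a.e.\ in }E_\tau .
\]
Integrating, and using \eqref{lin} with $i=N$ and $\varphi=\xi_\tau$, we find
\[
\int_B|\nabla\xi_\tau|^2\,dx\leq C\big(\mu(E_\tau)+L|E_\tau|\big)\leq C\mu(E_\tau).
\]
By H\"older's inequality and \eqref{sob}, for a.e.\ $\tau$,
\[
m(\tau)\leq C\mu(E_\tau)^{1+\gamma}=C\big(-m'(\tau)\big)^{1+\gamma},\qquad\gamma:=\frac12-\frac1q>0 .
\]
Suppose that $v(x_0)=0$. By continuity of $v$, we then have $m>0$ on $[0,1)$. Thus $(m^{\gamma/(1+\gamma)})'\leq-1/C$ a.e.\ in $(0,1)$, and $m(0)$ is bounded below by a positive constant independent of $\eps$. But $v>0$ a.e., so $m(0)=\int_B(\phi-v/\eps)^+d\mu\to0$ as $\eps\to0$. This is a contradiction.
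\end{proof}

We turn to \eqref{mon}. The following proposition is the heart of the proof.

\begin{prop}\label{split}
Let $u\in\mathcal S$ satisfy $\partial_yu\geq0$ in $\Sigma_\lambda$. Then the closure of every connected component $U$ of $\Sigma_\lambda\setminus\Zu$ meets $\partial\R^N_+$.
\end{prop}

\begin{proof}
Suppose that $\overline U\cap\partial\R^N_+=\emptyset$. Since $\nabla u=0$ on $\partial U\cap\Sigma_\lambda$, Lemma \ref{cut} applies to the components of $\nabla u$ and of $\ba(\nabla u)$. In particular the field $V=\chi_U\nabla u$, extended by zero, is continuous in the half-space $\{y<\lambda\}$, and $\partial_jV_i=\chi_U\partial_{ij}u=\partial_iV_j$. Hence $V=\nabla h$ for a $C^1$ function $h$ that vanishes for $y\leq0$. Explicitly,
\begin{equation}\label{h}
h(x',y)=\int_0^y(\chi_U\partial_yu)(x',s)\,ds\geq0 .
\end{equation}
As $U$ is connected, $u-h$ is equal to a constant $c$ in $U$. Put $k=c+h-u$. Then $\nabla k=-(1-\chi_U)\nabla u$. So $k$ is nonincreasing in $y$, vanishes in $U$, and equals $c$ on $\partial\R^N_+$; in particular $c\geq0$. Applying Lemma \ref{cut} to $\ba(\nabla u)$, we obtain
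\[
\Delta_ph=-\chi_Uf(u),\qquad\Delta_pk=(1-\chi_U)f(u)\qquad\text{in }\Sigma_\lambda .
\]

\textbf{Case 1:} $f(c)\geq0$. Then $\Delta_ph=-\chi_Uf(c+h)\leq Lh$ in $\Sigma_\lambda$. By \eqref{h}, $h$ vanishes at some points of $\Sigma_\lambda$ near $\partial\R^N_+$. Theorem \ref{smp} gives $h\equiv0$, although $\nabla h=\nabla u\neq0$ in $U$.

\textbf{Case 2:} $f(c)<0$. Then $c>0$, because $f(0)\geq0$. Take a vertical segment joining a point of $U$ to $\partial\R^N_+$, and let $z\in\Sigma_\lambda$ be the lowest zero of $k$ on it. Below $z$ we have $k>0$, so that part of the segment misses $U$. By \eqref{h}, $h(z)=0$, and therefore $u(z)=c$. Moreover $k\geq0$ in the open set $\Sigma_\lambda\cap\bigcup_{s\geq0}(U-se_N)$, which contains $z$. Thus, in a small ball around $z$, we have $k\geq0$ and $f(u)<0$, whence $\Delta_pk\leq0$. Theorem \ref{smp} gives $k\equiv0$ in this ball, although $k>0$ below $z$.
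\end{proof}

We now introduce the reflected function
\[
u_\lambda(x',y):=u(x',2\lambda-y),
\]
which solves the same equation as $u$ in $\{y<2\lambda\}$.

\begin{prop}\label{contact}
Let $u\in\mathcal S$ satisfy $\partial_yu\geq0$ and $u\leq u_\lambda$ in $\Sigma_\lambda$. Then $\nabla u=\nabla u_\lambda=0$ at every point of $\Sigma_\lambda$ where $u=u_\lambda$.
\end{prop}

\begin{proof}
We may assume that $u>0$ in $\R^N_+$. The two gradients agree at every contact point in $\Sigma_\lambda$. Suppose that such a point lies in a component $U$ of $\Sigma_\lambda\setminus\Zu$. The contact set is relatively closed in $U$, and by (H) it is also open in $U$. Hence $u=u_\lambda$ on $\overline U$. Since $u=0<u_\lambda$ on $\partial\R^N_+$, this contradicts Proposition \ref{split}.
\end{proof}

The last ingredient is a weak comparison principle. It is expressed through the quantity
\[
J_\lambda(x'):=\int_0^\lambda\Big[\chi_{\{u>u_\lambda\}}\big(|\nabla u|+|\nabla u_\lambda|\big)^{2-p}\Big](x',y)\,dy .
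\]

\begin{prop}\label{weak}
Let $u\in\mathcal S$ and $\Lambda>0$. There is $\delta>0$ with the following property: if $0<\lambda\leq\Lambda$ and $J_\lambda\leq\delta$ in $\R^{N-1}$, then $u\leq u_\lambda$ in $\Sigma_\lambda$.
\end{prop}

\begin{proof}
The function $w=(u-u_\lambda)^+$ is bounded and Lipschitz in $\Sigma_\lambda$ and vanishes on $\partial\Sigma_\lambda$. Set
\[
D=\ba(\nabla u)-\ba(\nabla u_\lambda),\qquad Q=D\cdot\nabla(u-u_\lambda)\geq0,\qquad\eta=e^{-\eps|x'|},\quad 0<\eps<1 .
\]
Below, $L$ refers to the values of $u$ in $\Sigma_{2\Lambda}$, and $C$ and $C_0$ depend only on $N,p,L,\Lambda$. Both sides of the equations for $u$ and $u_\lambda$ involve only bounded functions, so we can test them with $w^N\eta\in W^{1,1}_0(\Sigma_\lambda)$. Subtracting, we get
\[
N\int_{\Sigma_\lambda}w^{N-1}Q\,\eta\,dx\leq\int_{\Sigma_\lambda}\big(\eps|D|w^N+Lw^{N+1}\big)\eta\,dx .
\]
By \eqref{vector} and Young's inequality, $\eps|D|w\leq Q+C\eps^pw^p$. Also
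\[
\eps^pw^{N-1+p}\leq\eps^{2-p}w^{N-1+p}\leq w^{N+1}+\eps^{N+1}.
\]
As $N\geq2$, it follows that
\begin{equation}\label{cacc}
\int_{\Sigma_\lambda}w^{N-1}Q\,\eta\,dx\leq C\int_{\Sigma_\lambda}\big(w^{N+1}+\eps^{N+1}\big)\eta\,dx .
\end{equation}
On each vertical segment, \eqref{vector} and the Cauchy--Schwarz inequality give
\[
\sup_{0<y<\lambda}w^{N+1}\leq C\Big(\int_0^\lambda w^{\frac{N-1}2}|\partial_yw|\,dy\Big)^2\leq C\,J_\lambda(x')\int_0^\lambda w^{N-1}Q\,dy .
\]
We multiply by $\eta$, integrate over $\Sigma_\lambda$ and use \eqref{cacc}:
\[
\int_{\Sigma_\lambda}w^{N+1}\eta\,dx\leq C_0\,\delta\int_{\Sigma_\lambda}\big(w^{N+1}+\eps^{N+1}\big)\eta\,dx .
\]
With $\delta=1/(2C_0)$ this yields
\[
\int_{\Sigma_\lambda}w^{N+1}\eta\,dx\leq\eps^{N+1}\int_{\Sigma_\lambda}\eta\,dx\leq C\eps^2 .
\]
Letting $\eps\to0$, we conclude that $w\equiv0$.
\end{proof}

We can now move the planes.

\begin{proof}[Proof of Theorem \ref{main}]
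We claim that $u\leq u_\lambda$ in $\Sigma_\lambda$ for every $\lambda>0$. If not, let $\bar\lambda\geq0$ be the infimum of the values of $\lambda$ for which this fails, and take a sequence of such values $\lambda_n\to\bar\lambda$. By Proposition \ref{weak} there are $\delta>0$ and points $x_n'\in\R^{N-1}$ with
\begin{equation}\label{large}
J_{\lambda_n}(x_n')>\delta\qquad\text{for all }n .
\end{equation}
The integrands defining $J_{\lambda_n}$ are uniformly bounded, so $\bar\lambda>0$. We have $u\leq u_\lambda$ in $\Sigma_\lambda$ for $0<\lambda<\bar\lambda$. It follows that
\begin{equation}\label{limit}
\partial_yu\geq0\quad\text{and}\quad u\leq u_{\bar\lambda}\qquad\text{in }\Sigma_{\bar\lambda}.
\end{equation}
The translates $u(x'+x_n',y)$ are uniformly bounded and uniformly Lipschitz in every strip. By Theorem \ref{reg}(a), a subsequence converges in $C_{loc}(\overline{\R^N_+})$ and in $C^1_{loc}(\R^N_+)$ to some $\tilde u\in\mathcal S$, which also satisfies \eqref{limit}.

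Fix $y\in(0,\bar\lambda)$ and consider the integrand of $J_{\lambda_n}(x_n')$ at height $y$. If $\tilde u(0,y)<\tilde u_{\bar\lambda}(0,y)$, it vanishes for large $n$. If $\tilde u(0,y)=\tilde u_{\bar\lambda}(0,y)$, it tends to zero, because $\nabla\tilde u(0,y)=\nabla\tilde u_{\bar\lambda}(0,y)=0$ by Proposition \ref{contact}. By dominated convergence $J_{\lambda_n}(x_n')\to0$, contrary to \eqref{large}. This proves the claim, and with it $\partial_yu\geq0$ in $\R^N_+$.

Next, suppose that $\partial_yu(x_0)=0$ at a point $x_0=(x_0',\lambda)\in\R^N_+\setminus\Zu$. Then $u_\lambda(x_0)=u(x_0)$ and $\nabla u_\lambda(x_0)=\nabla u(x_0)\neq0$. By Proposition \ref{contact}, $u_\lambda-u>0$ at the points of $\Sigma_\lambda$ near $x_0$. By (H) and the boundary point lemma, $\nabla(u_\lambda-u)(x_0)\neq0$, a contradiction. This proves \eqref{mon}. Finally, for $p>3/2$, \eqref{strict} follows from Lemma \ref{positive}.
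\end{proof}

\end{document}
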